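\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setup}[thm]{Setting}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\te}{\tilde{e}}
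\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[A short proof of the BBY decomposition for generalized pairs]
{A short proof of the Beauville--Bogomolov--Yau decomposition for K\"ahler generalized pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Matsumura, Wang, Wu, and Zhang: up to a finite quasi-\'etale cover, a K\"ahler generalized klt pair of Calabi--Yau type is a locally constant fibration with rationally connected fibers over a Calabi--Yau variety.

The main observation is that the fiber square of the MRC fibration is, outside codimension two, a flat bundle on which the exchange of the two factors preserves a K\"ahler class. The exchange is therefore holomorphic, and it splits the universal cover by an explicit formula. The required flatness of direct images is deduced from the compactness of plurisubharmonic functions. The proof uses no foliations, no Hermitian--Einstein metrics, no global $\QQ$-factorialization, and no decomposition theorem for the base.
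\end{abstract}

\maketitle
\tableofcontents

\section{Overview and results}

\subsection{The main result}

The Beauville--Bogomolov--Yau decomposition \cite{Bea83} describes compact K\"ahler manifolds with trivial first Chern class, and it is now known for klt varieties \cite{BGL22}. When the anti-canonical class is only nef, a rationally connected part appears as well, attached to the Calabi--Yau part by a representation of the fundamental group. Cao and H\"oring \cite{CH19} proved this for projective manifolds, following Cao's work on the Albanese map \cite{Cao19}. Their theorem was extended to projective klt pairs in \cite{CCM21,Wan22,MW}.

Our purpose is to give a simpler proof of the general form of this result, which is due to Matsumura, Wang, Wu, and Zhang. The terminology is recalled in Subsection~\ref{subsec-pairs}.

\begin{thm}[{\cite[Theorem~1.1]{MWWZ}}]\label{thm-main}
Every K\"ahler generalized klt pair $(X,\Delta,\boldsymbol{\beta})$ of Calabi--Yau type has a finite quasi-\'etale cover $\nu\colon X'\to X$ with a fibration $f\colon X'\to Y'$ such that:
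\begin{itemize}
\item[$(1)$] $f\colon (X',\nu^*\Delta)\to Y'$ is locally constant;
\item[$(2)$] its fiber is rationally connected;
\item[$(3)$] $Y'$ is a compact K\"ahler variety with canonical $($in particular, klt$)$ singularities, and $K_{Y'}$ is $\QQ$-Cartier and numerically trivial.
\end{itemize}
\end{thm}

For smooth $X$ the proof requires no cover, so it includes the structure theorem for compact K\"ahler manifolds with nef anti-canonical bundle.

To our knowledge, the only earlier proof is that of \cite{MWWZ}. It passes to a strongly $\QQ$-factorial model and excludes multiple fibers through the generic nefness of the tangent sheaf. It then applies the flatness criterion of Cao--Deng--Matsumura \cite{CDM26}, which rests on Hermitian--Einstein metrics over singular spaces. Next it splits the tangent sheaf and integrates one summand by an analytic version of Druel's theorem on weakly regular foliations. Finally, it descends the fibration from the $\QQ$-factorial model, using \cite{BGL22} and Campana's theorem on linear representations of fundamental groups of special manifolds.

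None of these steps is needed here. They are replaced by two arguments:
\begin{itemize}
\item[$\bullet$] a direct proof that a weakly positively curved sheaf of degree zero is flat (Theorem~\ref{thm-flat});
\item[$\bullet$] an extension theorem for the involution of the fiber square, which produces the product structure on the universal cover of $X$ itself (Propositions~\ref{prop-square} and~\ref{prop-split}).
\end{itemize}
We keep three deep inputs, all of which are also used in \cite{MWWZ}: the positivity of direct images, Ou's uniruledness criterion, and the local theory of klt singularities. They are stated in Section~\ref{sec-pre}, and the Minimal Model Program enters only through the last one. No result of \cite{MWWZ} or \cite{CDM26} is used.

\subsection{Strategy of the proof of the main result}

Assume that $X$ is maximally quasi-\'etale, and let $\psi\colon X\dashrightarrow Y$ be its MRC fibration, with very general fiber $F$.

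\smallskip
\noindent\textbf{Step 1: a flatness criterion (Section~\ref{sec-flat}).}
Suppose that a sheaf of degree zero has singular Hermitian metrics with curvature $\geq-\e\omega$ for all $\e>0$. After rescaling, the dual metrics subconverge to a nonzero semidefinite Hermitian form. Its kernel is cut out by a multiplier ideal, hence is a coherent subsheaf, and the quotient is unitary flat. We conclude by induction on the rank.

\smallskip
\noindent\textbf{Step 2: direct image sheaves (Section~\ref{sec-direct}).}
We construct a relative polarization $L$ whose direct images satisfy this criterion. Here we follow \cite{Cao19,CH19,CCM21,Wan22,MWWZ}, with a single positivity statement that handles $K_Y$, the direct images, and the boundary together. The line bundle $L$ comes from an argument of Claudon--H\"oring \cite{ClH24}. We keep track of the identity
\[
c_1(L)=\{\omega\}-\psi^*\{\theta\},
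\]
in which $\omega$ is a K\"ahler form on $X$ itself and $\theta$ is a form on $Y$.

\smallskip
\noindent\textbf{Step 3: the fiber square (Section~\ref{sec-str}).}
The flat direct images define a flat bundle $P\to X$ with fiber $F$, which agrees with $X\times_YX$ outside codimension two. By the identity above, the K\"ahler class $\pr_1^*\{\omega\}+\pr_2^*c_1(L)$ of $P$ is symmetric in the two factors. This forces the exchange of the factors to be holomorphic, by the principle behind the theorems of Matsusaka--Mumford \cite{MM64} and Fujiki \cite{Fuj81}. The second projection then lifts to a holomorphic map $\tX\times F\to\tX$ of universal covers, which exhibits $\tX$ as a product.

\section{Preliminaries}\label{sec-pre}

\subsection{Notation and conventions}

Varieties are irreducible reduced complex spaces, K\"ahler varieties are normal, and sheaves are coherent. A fibration is a proper surjection with connected fibers. Line bundles are written additively, and $dd^c$ is normalized so that $dd^c\log|z|^2$ is the Dirac mass.

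A Zariski-open set is \emph{big} if its complement has codimension at least two. On a normal variety, sections of reflexive sheaves and plurisubharmonic (psh) functions extend from big open sets \cite{GR56}. In particular, a psh function on a big open set is bounded above near every point of the variety. We use these facts without further mention.

\subsection{Generalized pairs and locally constant fibrations}\label{subsec-pairs}

\begin{defi}
A fibration $(X,\Delta)\to Y$ is \emph{locally constant} if it is isomorphic over $Y$ to $(\widetilde Y\times(F,\Delta_F))/\pi_1(Y)$. Here $\widetilde Y$ is the universal cover, and $\pi_1(Y)$ acts diagonally through a homomorphism $\pi_1(Y)\to\Aut(F)$ that preserves the $\RR$-divisor $\Delta_F$.
\end{defi}

A K\"ahler generalized klt pair of Calabi--Yau type consists of a compact K\"ahler variety $X$, an effective $\RR$-divisor $\Delta$, and a nef b-$(1,1)$-current $\boldsymbol\beta$, with $K_X+\Delta+\boldsymbol\beta_X\equiv0$ and with generalized discrepancies greater than $-1$ (see \cite{DHY}). On a sufficiently high log resolution, the definition gives the following property, which is all that we use.
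\begin{itemize}
\item[$(*)$] There are a resolution $\pi\colon M\to X$ by a compact K\"ahler manifold and an $\RR$-divisor $B_0$ on $M$, with SNC support and coefficients less than $1$, such that $\pi_*B_0=\Delta\geq0$ and $\beta:=-c_1(K_M+B_0)$ is nef.
\end{itemize}
By crepant pullback, $(*)$ persists on higher log resolutions and passes to $(X',\nu^*\Delta)$ for every finite quasi-\'etale cover $\nu\colon X'\to X$ (see \cite[Proposition~5.20]{KM98}).

\subsection{Singularities and MRC fibrations}

If $(*)$ holds, then $X$ is locally the underlying space of a klt pair (cf.~\cite[Theorem~2.19]{DHY}). Indeed, $-(K_M+B_0)$ is $\pi$-nef and $\pi$-big. Locally over $X$, it is thus $\RR$-linearly equivalent to an effective divisor $B_1$ with $(M,B_0+B_1)$ sub-klt, and one takes the boundary $\pi_*(B_0+B_1)$. Hence the following known results apply to $X$.

\begin{thm}\label{thm-klt}
Let $X$ be a compact normal variety that is locally the underlying space of a klt pair.
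\begin{itemize}
\item[$(1)$] The singularities of $X$ are rational, hence Cohen--Macaulay. Outside a set of codimension at least three, $X$ is locally the quotient of a manifold by a finite group acting freely in codimension one.
\item[$(2)$] The fibers of any resolution of $X$ are rationally chain connected.
\item[$(3)$] Some finite quasi-\'etale cover $X'$ of $X$ is \emph{maximally quasi-\'etale}, in the sense that every finite-dimensional linear representation of $\pi_1(X'_{\reg})$ factors through $\pi_1(X')$.
\end{itemize}
\end{thm}

For (1), see \cite{KM98,Fuj22}, \cite[\S9]{GKKP11}, and \cite[Lemma~5.8]{GK20}. The last reference has no boundary, but a local small $\QQ$-factorialization reduces to that case, since it changes $X$ only in codimension at least three. Assertion (2) is \cite[Corollary~1.2]{Fuj26}, the analytic version of \cite{HM07}. Assertion (3) is \cite[Theorem~2.5]{FO25} combined with Malcev's theorem, as in \cite{GKP16}.

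\begin{thm}[{\cite[Lemma~3.3]{HP16}, \cite[\S12.1]{KM92}}]\label{thm-descent}
Let $\pi\colon M\to X$ be a K\"ahler resolution of a compact K\"ahler variety with rational singularities. Then $\pi^*$ identifies $H^{1,1}_{\rm BC}(X)$ with the space of real $(1,1)$-classes on $M$ that vanish on all $\pi$-contracted curves. A $\QQ$-line bundle whose class lies in this space is the pullback of a $\QQ$-line bundle on $X$.
\end{thm}

\begin{thm}[{\cite{Cam92,GHS03}, \cite[Remark~6.10]{CH20}, \cite{Ou25}}]\label{thm-mrc}
After a modification, a compact K\"ahler manifold has a fibration with rationally connected general fibers onto a non-uniruled compact K\"ahler manifold $Y$, called its MRC fibration. The canonical class of a non-uniruled compact K\"ahler manifold is pseudo-effective.
\end{thm}

\subsection{Singular Hermitian metrics and direct images}\label{subsec-metric}

Let $(X,\omega)$ be a compact K\"ahler variety of dimension $n$, let $\cE$ be a torsion-free sheaf of rank $r$, and let $\eta$ be a smooth real $(1,1)$-form with local potentials. We record a metric on $\cE$ by the logarithm of its squared dual norm, as in \cite[\S3]{BP08}.

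\begin{defi}
A \emph{metric on $\cE$ with curvature $\geq\eta$} is a quasi-psh function $\varphi$ on the total space of $\cE^*|_{X_0}$ such that $dd^c\varphi\geq\eta$ and $e^\varphi$ is a positive definite Hermitian form on almost every fiber. Here $X_0$ is a big open set on which $X$ is smooth and $\cE$ is locally free. We call $\cE$ \emph{$\eta$-weakly positively curved} if it has a metric with curvature $\geq\eta-\e\omega$ for each $\e>0$. This depends only on the class of $\eta$, and we omit $\eta$ when it is zero.
\end{defi}

We put $\deg\cE:=c_1(\pi^*\det\cE/\tor)\cdot\pi^*\{\omega\}^{n-1}$, where $\pi$ is a resolution on which this sheaf is invertible. Exceptional divisors have degree zero, so the degree is well defined and additive. The following properties are standard (see \cite{Rau15,PT18,HPS18}).
\begin{itemize}
\item[(M1)] A curvature bound for $\cE$ passes to $\cE'$ under any generically surjective morphism $\cE\to\cE'$ defined on a big open set.
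\item[(M2)] A metric with curvature $\geq\eta$ induces a metric on $\det\cE$ with curvature current $\Theta\geq r\eta$, and $\deg\cE=\int_{X_0}\Theta\wedge\omega^{n-1}$. In particular, weakly positively curved sheaves have nonnegative degree.
\item[(M3)] If $\eta=0$ and $\Theta=0$, then the metric is smooth and flat on $X_0$ (\cite[Theorem~1.6]{Rau15}, \cite[\S2.2]{CP17}).
\end{itemize}
For the integral formula in (M2), note that local sections of $(\det\cE)^*$ have locally bounded norm. Thus the metric extends with quasi-psh weights to a resolution, where its curvature differs from $\Theta$ by an exceptional divisor.

\begin{thm}[{\cite{BP08,PT18,HPS18}, \cite[Theorems~2.3 and~2.6]{Wan21}}]\label{thm-pos}
Let $g\colon W\to Y$ be a fibration of compact K\"ahler manifolds, let $\eta$ be a smooth closed real $(1,1)$-form on $Y$, and let $m\geq1$. Let $(N,h)$ be a singular Hermitian line bundle on $W$ with curvature $\geq g^*\eta$. Assume that the multiplier ideal $\cI(h^{1/m}|_{W_y})$ is trivial for almost every $y$. Then $g_*\OO_W(mK_{W/Y}+N)$ has a metric with curvature $\geq\eta$.
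\end{thm}

The references treat $\eta=0$ and are local on $Y$. The Narasimhan--Simha metric that they construct is canonical, and it is multiplied by $e^\lambda$ when $h$ is multiplied by $e^{\lambda\circ g}$. The stated form follows by using local potentials of $\eta$.

\section{Flatness of weakly positively curved sheaves}\label{sec-flat}

In this section, $(X,\omega)$ is a maximally quasi-\'etale compact K\"ahler variety that is locally the underlying space of a klt pair. Local systems on big open subsets of $X_{\reg}$ therefore extend to $X$. We call a vector bundle \emph{numerically flat} if it is a successive extension of unitary flat bundles. On K\"ahler manifolds, this is the usual notion by \cite[Theorem~1.18]{DPS94}.

\subsection{The flatness criterion}

\begin{thm}\label{thm-flat}
A weakly positively curved reflexive sheaf $\cE$ on $X$ with $\deg\cE\leq0$ is a numerically flat vector bundle.
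\end{thm}

\begin{rem}
The criterion of \cite{CDM26} applies to the larger class of pseudo-effective sheaves, and it also studies multiplier ideals of a limit metric on a projective bundle. In our situation, the limit is a Hermitian form on each fiber. Its multiplier ideal then cuts out a linear subspace, and this is why neither stability nor Hermitian--Einstein metrics are needed. Step~4 below follows \cite[Proposition~1.16]{DPS94} and \cite[Proposition~3.1]{CDM26}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-flat}]
We argue by induction on the rank $r$. Put $\cF:=\cE^*$, and let $\varphi_\e=\log h_\e$ be metrics on $\cE$ with curvature $\geq-\e\omega$, where $0<\e\leq1$. Thus $h_\e$ is a Hermitian form on $\cF$, and every local section of $\cF$ has locally bounded $h_\e$-norm, even near singular points.

\setcounter{step}{0}
\begin{step}[The limit form]
Take a resolution $\pi\colon M\to X$ such that $\cM:=\pi^*\cF/\tor$ is locally free. Since $\cM$ is generated by pullbacks of local sections of $\cF$, the function $\varphi_\e$ is locally bounded above on the total space of $\cM$. It therefore extends to this space with $dd^c\varphi_\e\geq-\e\pi^*\omega$.

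Fix a smooth metric $h_0$ on $\cM$. The functions $\varphi_\e-\log h_0$ live on the compact manifold $\mathbf P$ of lines in $\cM$, and their complex Hessians have a uniform lower bound. Rescale $h_\e$ so that they have supremum $0$. Along a sequence $\e\to0$, the functions $\varphi_\e$ then converge in $L^1_{\rm loc}$ and almost everywhere to a psh function $\varphi\not\equiv-\infty$.

For almost every $x$, the forms $h_{\e,x}\leq h_{0,x}$ converge at almost every vector. Hence they converge to a nonzero semidefinite Hermitian form $h_x$. We have $\varphi=\log h_x$ on all of $\cM_x$, because both sides are psh and agree almost everywhere.
\end{step}

\begin{step}[The kernel is coherent]
Let $Z\subset\mathbf P$ be the set of points near which $e^{-r(\varphi-\log h_0)}$ is not integrable. It is analytic, being the zero set of a multiplier ideal. On the fiber $\mathbf P_x$, the function $(h_x/h_{0,x})^{-r}$ fails to be integrable exactly along the linear subspace $\mathbf P(\ker h_x)$. For almost every $x$, the Ohsawa--Takegoshi theorem gives $Z_x\subset\mathbf P(\ker h_x)$, and Fubini's theorem gives the reverse inclusion.

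Let $\cN\subset\cM^*$ be the sheaf of linear forms vanishing on $Z$. It is the direct image of $\cI_Z\otimes\OO_{\mathbf P}(1)$, so it is coherent. By generic base change and the reducedness of the general fiber of $Z$, its fiber at almost every $x$ is the annihilator of $\ker h_x$. Hence
\[
\cK:=\ker(\cF\to\pi_*\cN^*)
\]
is a proper saturated subsheaf of $\cF$ whose fiber at almost every $x$ is $\ker h_x$. In particular, $\cK$ is reflexive and $\cQ:=\cF/\cK$ is nonzero and torsion-free.
\end{step}

\begin{step}[The quotient is unitary flat]
On a big open set where $\cK$ is a subbundle, $\varphi$ descends to the total space of $\cQ$, and it defines a metric on $\cQ^*$ with curvature $\geq0$. Moreover, $\cK^*$ is weakly positively curved by (M1). Thus $\deg\cQ\leq0$ and $\deg\cK\leq0$ by (M2). Their sum $\deg\cF$ is nonnegative, so both vanish.

By (M2) and (M3), the sheaf $\cQ$ is unitary flat on a big open set. Since $X$ is maximally quasi-\'etale, $H:=\cQ^{**}$ is a unitary flat bundle on $X$. If $\cK=0$, we are done. Otherwise, $\cK$ is a numerically flat bundle by the induction hypothesis, and it remains to show that $\cQ=H$.
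\end{step}

\begin{step}[The quotient is reflexive]
By Theorem~\ref{thm-klt}(1), every point outside a set of codimension at least three has a quasi-\'etale chart $\sigma\colon(\Omega,0)\to\Omega/G\subset X$, with $\Omega$ smooth and $G$ a finite group fixing $0$. Reflexive sheaves on manifolds are locally free in codimension two, so we may also assume that $\cF':=(\sigma^*\cF)^{**}$ is locally free. We claim that $\sigma^*\cK\to\cF'$ is injective on the fiber at $0$.

Let $v_\e$ be the logarithm of the ratio of $\det(h_\e|_{\cK})$ to a flat metric on $\det\cK$. It is an $r\e\omega$-psh function on $X$. The functions $(v_\e-\sup v_\e)/\e$ are normalized and $r\omega$-psh, so they form a relatively compact family in $L^1(M)$. Their pullbacks to $\Omega$ are nonpositive, and no sequence of them tends to $-\infty$. Hence these pullbacks are bounded in $L^1_{\rm loc}$, and their Lelong numbers at $0$ are bounded. On the other hand, the coefficients of $\sigma^*h_\e$ in a frame of $\cF'$ are locally bounded. If the claim were false, we would have $\sigma^*v_\e\leq\log|z|^2+C_\e$ near $0$, and these Lelong numbers would be at least $1/\e$. This proves the claim.

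Thus $\sigma^*\cK\to\cF'$ has a retraction near $0$. Averaging it over $G$ and taking invariants, we obtain a local retraction of $\cK\to\cF$. So $\cQ$ is reflexive near $\sigma(0)$, and $H/\cQ$ is supported in codimension at least three. As $X$ is Cohen--Macaulay and $H$ and $\cK$ are locally free, we get
\[
\mathcal{E}xt^1(\cQ,\cK)\cong\mathcal{E}xt^2(H/\cQ,\cK)=0.
\]
Hence $\cQ$ is everywhere locally a direct summand of $\cF$. It is therefore reflexive, and $\cQ=H$.\qedhere
\end{step}
\end{proof}

\subsection{Flat structures on numerically flat bundles}

The next statement is due to Simpson \cite[\S3]{Sim92} on manifolds. We recall a direct argument in the spirit of Deng \cite{Den21}.

\begin{lemm}\label{lem-simpson}
Numerically flat bundles on $X$ carry flat structures that are compatible with tensor products, and for which every holomorphic morphism is flat. The monodromy is block triangular with unitary diagonal blocks.
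\end{lemm}

\begin{proof}
We may work on a K\"ahler resolution. Indeed, the resulting local systems restrict to a big open subset of $X_{\reg}$, extend from there to $X$, and give back the original bundles by reflexivity.

Write the bundle as $(\bigoplus H_i,\bar\partial_0+a)$, where $\partial_0+\bar\partial_0$ is the unitary flat connection and $a=(a_{ij})_{i<j}$ is a $(0,1)$-form with $\bar\partial_0a+a\wedge a=0$. We arrange $\partial_0a_{ij}=0$ by induction on $j-i$. If the entries closer to the diagonal are $\partial_0$-closed, then so is $\bar\partial_0a_{ij}$. The $\partial\bar\partial$-lemma then gives $\partial_0a_{ij}=\partial_0\bar\partial_0b$. Changing the smooth splitting by $b$ replaces $a_{ij}$ with $a_{ij}-\bar\partial_0b$, and otherwise affects only entries farther from the diagonal. Now $\nabla:=\partial_0+\bar\partial_0+a$ is flat.

Let $s=(s_i)$ be a global holomorphic section. By descending induction on $i$, we have $\partial_0\bar\partial_0s_i=-\partial_0(\sum_{j>i}a_{ij}s_j)=0$, and hence $\partial_0s_i=0$ by integration by parts. Thus $\nabla s=0$. Duals and tensor products of such connections have the same shape. Applying the last conclusion to $\mathcal{H}om$ bundles, we see that all morphisms are flat, and in particular that $\nabla$ is unique.
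\end{proof}

\section{Flatness of direct image sheaves}\label{sec-direct}

The goal of this section is Theorem~\ref{thm-direct}. The method, based on Viehweg's fiber products \cite{Vie83} and on stabilization along exceptional divisors, comes from \cite{Cao19,CH19,CCM21,Wan22}. It was adapted to the K\"ahler case in \cite{MWWZ}. We apply Theorem~\ref{thm-pos} only once, and we need no information on multiple fibers.

\subsection{MRC fibrations and relative polarizations}

\begin{setup}\label{setting}
Let $(X,\Delta)$ satisfy $(*)$. Consider a diagram
\[
\xymatrix@R=1.4em{M\ar[rr]^{\pi}\ar[rd]_{\phi}&&X\ar@{-->}[ld]^{\psi}\\&Y,&}
\]
where $\pi$ is as in $(*)$ and $\phi$ is the MRC fibration of Theorem~\ref{thm-mrc}. Put $n:=\dim X$ and $d:=n-\dim Y$. By Hironaka's flattening theorem and Chow lemma \cite{Hir75}, we may modify $Y$ and then $M$ so that:
\begin{itemize}
\item[(a)] every prime divisor whose image in $Y$ has codimension at least two is $\pi$-exceptional;
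\item[(b)] some effective $\pi$-exceptional divisor is $\pi$-anti-ample, and the union of the exceptional locus and the support of $B_0$ is an SNC divisor.
\end{itemize}
Adding a small exceptional divisor to both the positive and the negative part of $B_0$, we can write
\begin{equation}\label{eq-can}
K_M+B+\beta\equiv E.
\end{equation}
Here $B\geq\pi_*^{-1}\Delta$ has coefficients in $[0,1)$, and $E$ is an effective $\QQ$-divisor whose support is the whole exceptional locus. We also write $E$ for this support. The integers $q,m\geq0$ below are always chosen so that $qE$ and $mE$ are integral.
\end{setup}

No rational curve passes through a very general $y\in Y$. By Theorem~\ref{thm-klt}(2), a fiber of $\pi$ that meets $M_y:=\phi^{-1}(y)$ is then contained in $M_y$. Hence $\psi$ is holomorphic and proper over a dense Zariski-open set $Y^\circ\subset Y$. Shrinking $Y^\circ$, we may assume that $(M,B+E)$ is log smooth over it, that the fibers $X_y$ are normal, and that $X_y\setminus\pi(E)$ is big in $X_y$. These fibers satisfy $(*)$ by restriction, and they have the rationally connected resolutions $M_y$. Thus they are rationally connected and simply connected, have rational singularities, and satisfy $\chi(\OO_{X_y})=1$.

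\begin{lemm}\label{lem-L}
There exist a K\"ahler form $\omega$ on $X$, a smooth closed real $(1,1)$-form $\theta$ on $Y$, a line bundle $L$ on $M$, and a point $y_0\in Y^\circ$ with the following properties.
\begin{itemize}
\item[$(1)$] $L$ has a smooth metric with curvature $\pi^*\omega-\phi^*\theta$.
\item[$(2)$] For some effective $\pi$-exceptional divisor $E'$, the class $\pi^*\{\omega\}-E'$ contains a K\"ahler form $\omega_M$, and $L-E'$ is $\phi$-very ample.
\item[$(3)$] $L|_{M_{y_0}}$ is the pullback of a very ample line bundle $A$ on $F:=X_{y_0}$. For all $k\geq1$ and $q\geq0$, the sheaf
\[
V_{k,q}:=\phi_*\OO_M(kL+qE)
\]
is locally free near $y_0$, with fiber $H^0(F,kA)$. In particular, its rank $r_k$ does not depend on $q$.
\end{itemize}
\end{lemm}

\begin{proof}
We adapt \cite[proof of Theorem~3.1]{ClH24}. Rationally connected manifolds have no holomorphic forms of positive degree, so a holomorphic $2$-form $\sigma$ on $M$ is a pullback over $Y^\circ$. The form on $Y^\circ$ extends to $Y$, since it is a constant multiple of the closed $(2,0)$-current $\phi_*(\sigma\wedge\omega_0^d)$, where $\omega_0$ is any K\"ahler form on $M$. Thus $H^{2,0}(M)=\phi^*H^{2,0}(Y)$.

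The classes in $H^2(M,\RR)$ that vanish on all $\pi$-contracted curves form a subspace defined over $\QQ$. By Theorem~\ref{thm-descent}, they are the classes whose $(1,1)$-part comes from $X$. As the K\"ahler cone of $X$ is open, there is a rational class $a=\pi^*\{\omega\}+\phi^*b$, with $\omega$ K\"ahler and $b\in H^2(Y,\RR)$. Put $v:=(d+1)\phi_*(a^d)\in\QQ_{>0}$. The projection formula gives $\phi_*(a^{d+1})=\phi_*(\pi^*\{\omega\}^{d+1})+vb$. Hence the class
\[
a-\tfrac1v\,\phi^*\phi_*(a^{d+1})=\pi^*\{\omega\}-\tfrac1v\,\phi^*\phi_*(\pi^*\{\omega\}^{d+1})
\]
is both rational and of type $(1,1)$. After rescaling, this proves (1).

By (b), the class $\pi^*\{\omega\}-E'$ is K\"ahler for some effective exceptional $\QQ$-divisor $E'$. Then $L-E'$ is $\phi$-ample, and a further rescaling gives (2).

Choose $y_0$ very general, so that all the sheaves $V_{k,q}$ are locally free and commute with base change there. By Theorem~\ref{thm-descent}, a multiple of $L|_{M_{y_0}}$ descends to $F$. It is ample because its class is a multiple of $\{\omega|_F\}$. Since $E|_{M_{y_0}}$ is exceptional over $F$, a last rescaling gives (3).
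\end{proof}

The conclusions of the lemma persist when $L$ is replaced with a positive multiple or twisted by a line bundle from $Y$.

For a torsion-free sheaf $V$ on $Y$, let $Y_V$ be the big open set where $V$ is locally free and over which $\phi$ is flat. We regard $X_V:=\phi^{-1}(Y_V)\setminus E$ as an open subset of $X$. It is big by (a). The reflexive sheaf $\psi^{[*]}V:=(\pi_*\phi^*V)^{**}$ equals $\psi^*V$ on $X_V$, and
\[
\deg\psi^{[*]}V=\phi^*c_1(V)\cdot\pi^*\{\omega\}^{n-1}.
\]

\begin{thm}\label{thm-direct}
In Setting~\ref{setting}, the following assertions hold.
\begin{itemize}
\item[$(1)$] The class $c_1(K_Y)$ contains a closed positive current whose pullback to $M$ is supported in $E$.
\item[$(2)$] For each $k$, the sheaf $\cE_k:=\psi^{[*]}V_{k,q}$ is independent of $q\gg0$.
\item[$(3)$] Suppose that $X$ is maximally quasi-\'etale. Then $L$ can be chosen so that every $\cE_k$ is a numerically flat vector bundle, and so is the subsheaf
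\[
\cE_k^D:=\psi^{[*]}\phi_*\OO_M(kL+qE-D)\subset\cE_k\qquad(q\gg0)
\]
whenever $D$ is the strict transform of a prime component of $\Delta$.
\end{itemize}
\end{thm}

\subsection{Positivity on fiber products}

We first explain how positivity passes from $Y$ to $X$ and to $M$.

\begin{lemm}\label{lem-transfer}
Let $V$ be an $\eta$-weakly positively curved sheaf on $Y$.
\begin{itemize}
\item[$(1)$] If $\eta=0$, then $\psi^{[*]}V$ is weakly positively curved on $X$.
\item[$(2)$] If $\phi^*V$ has a nonzero morphism over $X_V$ to a line bundle $G$ on $M$, then $G-\phi^*\eta+cE$ is pseudo-effective for some $c>0$.
\end{itemize}
\end{lemm}

\begin{proof}
By Lemma~\ref{lem-L}(2), we have $\omega_M=\omega+dd^c\chi$ on $M\setminus E$ for some smooth function $\chi$ on this set. Let $\omega_Y$ be a K\"ahler form on $Y$, and let $\varphi_\e$ be metrics on $V$ with curvature $\geq\eta-\e\omega_Y$.

(1) If $\phi^*\omega_Y\leq C\omega_M$, then $\psi^*\varphi_\e+C\e\chi$ has curvature $\geq-C\e\omega$.

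(2) Let $\alpha$ be a smooth form in the class $G-\phi^*\eta$. By (M1), there are quasi-psh functions $u_\e$ on $X_V$ with $\alpha+\e\phi^*\omega_Y+dd^cu_\e\geq0$. Choose $C$ with $\alpha+\phi^*\omega_Y\leq C\omega_M$. For $\e\leq1$, the function $u_\e+C\chi$ is $C\omega$-psh on the big open set $X_V$, hence bounded above. It therefore extends to $M$, where
\[
\alpha+\e\phi^*\omega_Y+C(\pi^*\omega-\omega_M)+dd^c(u_\e+C\chi)\geq0.
\]
Letting $\e\to0$, we see that $\{\alpha\}+CE'$ is pseudo-effective.
\end{proof}

For $r\geq1$, let $M^r$ be the $r$-fold fiber product of $M$ over $Y$. Let $W$ be a K\"ahler resolution of its main component that is an isomorphism over $Y^\circ$, with $W=M$ when $r=1$. We denote the projections by $g\colon W\to Y$ and $p_i\colon W\to M$. For a divisor, line bundle, or form $G$ on $M$, we put $G^{(r)}:=\sum_ip_i^*G$.

\begin{prop}\label{prop-pos}
Let $G=kL+qE$ with $k\geq1$, and let $D$ be zero or the strict transform of a prime component of $\Delta$. Let $\eta$ be a smooth closed real $(1,1)$-form on $Y$. Assume that $G^{(r)}+\Xi-g^*\eta$ is pseudo-effective for some effective divisor $\Xi$ on $W$ with $\codim g(\Xi)\geq2$. Then, for all $m\gg0$, the sheaf
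\[
\bigl(\phi_*\OO_M(G+mE-D)\bigr)^{\otimes r}/\tor
\]
is $(\eta+mrK_Y)$-weakly positively curved.
\end{prop}

\begin{proof}
Put $N:=(G+mE-D-mK_{M/Y})^{(r)}+\Xi$. By \eqref{eq-can} and Lemma~\ref{lem-L}, we have
\begin{align*}
N&\equiv G^{(r)}+\Xi+(mB-D)^{(r)}+m\beta^{(r)}+mr\,g^*K_Y,\\
G&\equiv k\omega_M+(kE'+qE)-k\phi^*\theta.
\end{align*}
Take a closed positive current $T$ in $G^{(r)}+\Xi-g^*\eta$ and a smooth form $\kappa_Y$ in $c_1(K_Y)$. Put $R:=\Xi+(kE'+qE)^{(r)}$. Since $\beta$ is nef, the class $\e k\{\omega_M\}+m\beta$ contains a K\"ahler form $\omega_\e$ for every $0<\e<1$. So $N$ has a metric $h$ with curvature
\[
(1-\e)T+\e[R]+[(mB-D)^{(r)}]+\omega_\e^{(r)}
+g^*\bigl(\eta+mr\kappa_Y-\e(\eta+kr\theta)\bigr).
\]
The first four terms are positive once $mB\geq D$.

The singularities of $h^{1/m}$ are no worse than those of $\frac1m(T+[R])+[B^{(r)}]$. Over $Y^\circ$, the divisor $B^{(r)}$ is SNC with coefficients less than $1$, and the current $T+[R]$ depends on neither $m$ nor $\e$. By Skoda's integrability theorem and H\"older's inequality, $\cI(h^{1/m})$ is trivial over $Y^\circ$ for all $m$ beyond a bound independent of $\e$. By Fubini's theorem, Theorem~\ref{thm-pos} applies. Letting $\e\to0$, we find that $g_*\OO_W(mK_{W/Y}+N)$ is $(\eta+mrK_Y)$-weakly positively curved.

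It remains to compare this sheaf with $V^{\otimes r}$, where $V:=\phi_*\OO_M(G+mE-D)$. We work over the big open set $Y_V\setminus g(\Xi)$. There $M^r$ is a local complete intersection, flat over $Y$ with smooth connected general fiber. Hence it is reduced and irreducible, and its relative dualizing sheaf is $K_{M/Y}^{(r)}$. The canonical sheaf of its normalization is $\mathfrak c\cdot\omega_{M^r}$, where $\mathfrak c$ is the conductor ideal. Thus $m$-canonical forms on $W$ give sections of $\mathfrak c\cdot\omega_{M^r}^{\otimes m}\subset\omega_{M^r}^{\otimes m}$. By flat base change and the projection formula, we obtain an inclusion
\[
g_*\OO_W(mK_{W/Y}+N)\subset V^{\otimes r},
\]
which is an equality over $Y^\circ$. We conclude by (M1).
\end{proof}

Since $K_Y$ is pseudo-effective, the sheaf in Proposition~\ref{prop-pos} is also $\eta$-weakly positively curved.

\subsection{Proof of Theorem~\ref{thm-direct}}

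\begin{proof}
Fix $k$ and $q$, and put $G:=kL+qE$ and $r:=r_k$. The map
\[
u_1\wedge\dots\wedge u_r\longmapsto\det(p_i^*u_j),
\]
defined on local sections $u_j$ of $V_{k,q}$, gives a nonzero meromorphic section of $G^{(r)}-g^*\det V_{k,q}$. Its poles lie over the locus where $V_{k,q}$ is not locally free. Hence Proposition~\ref{prop-pos} applies with $D=0$ and $\{\eta\}=c_1(V_{k,q})$. Apply Lemma~\ref{lem-transfer}(2) to the evaluation map $\phi^*V_{k,q+m}^{\otimes r}\to\OO_M(r(G+mE))$. We find that, for every $m\gg0$, there is a $c>0$ such that
\begin{equation}\label{eq-psef}
kL-\tfrac1{r_k}\phi^*c_1(V_{k,q})-m\phi^*K_Y+cE\quad\text{is pseudo-effective.}
\end{equation}
As $K_Y$ is pseudo-effective, \eqref{eq-psef} also holds for $m=0$.

(1) Intersect \eqref{eq-psef} with $\pi^*\{\omega\}^{n-1}$, which kills $E$, and let $m\to\infty$. We get $\phi^*K_Y\cdot\pi^*\{\omega\}^{n-1}\leq0$. Hence the pullback of any closed positive current in $c_1(K_Y)$ vanishes on $M\setminus E$, where $\pi^*\omega$ is K\"ahler.

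(2) By \eqref{eq-psef} with $m=0$, the degrees of the sheaves $\psi^{[*]}V_{k,q}$ are bounded above independently of $q$. These sheaves are reflexive, have the same rank, and increase with $q$. A strict inclusion raises the degree by at least the volume of a prime divisor on $X$. Such volumes have a positive lower bound by Lelong's inequality, so the sequence is eventually constant.

(3) Put $\mu_k:=\deg\cE_k/r_k$. Take $q\gg0$ and $m=0$ in \eqref{eq-psef}, and multiply by $j/k$ for an arbitrary $j\geq1$. Proposition~\ref{prop-pos} with $r=1$ shows that $V_{j,q'}$ is $\frac{j}{kr_k}c_1(V_{k,q})$-weakly positively curved for $q'\gg0$. Taking determinants, we see that
\[
\tfrac1{jr_j}c_1(V_{j,q'})-\tfrac1{kr_k}c_1(V_{k,q})
\]
is pseudo-effective, whence $\mu_j/j\geq\mu_k/k$. By symmetry, $\mu_k=k\mu_1$ for all $k$.

Now replace $L$ with $r_1L-\phi^*\det V_{1,q}$, where $q\gg0$. Then $\deg\cE_k=0$ for all $k$, and $L+cE$ is pseudo-effective for some $c$ by \eqref{eq-psef}. Apply Proposition~\ref{prop-pos} with $r=1$ and $\eta=0$, and then Lemma~\ref{lem-transfer}(1). This shows that $\cE_k$ and $\cE_k^D$ are weakly positively curved. Torsion-free quotients of $\cE_k$ have nonnegative degree by (M1) and (M2), so $\deg\cE_k^D\leq0$. Theorem~\ref{thm-flat} applies to both sheaves.
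\end{proof}

\section{The structure theorem}\label{sec-str}

In this section, we prove Theorem~\ref{thm-main}. By Theorem~\ref{thm-klt}(3), we may assume that $X$ is maximally quasi-\'etale, and no further cover will be taken. Let $\tX\to X$ be the universal cover, with deck group $\Gamma$.

We work in Setting~\ref{setting}, with $L$ as in Theorem~\ref{thm-direct}(3). Fix $V:=V_{1,q}$ with $q\gg0$, and put $U:=X_V$. Then $U$ is big in $X$, the map $\psi\colon U\to Y_V$ is flat, and $\cE_1|_U=\psi^*V$. Since $V$ contains $\phi_*\OO_M(L-E')$, it defines an injective immersion
\[
j\colon U\longrightarrow\PP(V)
\]
over $Y_V$ with $j^*\OO(1)=L$, where $\PP$ denotes the space of one-dimensional quotients. For $y\in Y^\circ\cap Y_V$, and in particular for $y=y_0$, the set $X_y\cap U$ is big in $X_y$. We fix a point $x_0\in F\cap U$.

\subsection{The fiber square of the MRC fibration}

\begin{prop}\label{prop-square}
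There is an action of $\Gamma$ on $F$ such that the flat bundle
\[
p\colon P:=(\tX\times F)/\Gamma\longrightarrow X
\]
contains $U\times_YU$ as a big open set, with $p$ extending the first projection. Moreover, the second projection extends to a holomorphic map $e\colon P\to X$, and the diagonal extends to a holomorphic section $\delta\colon X\to P$ of $p$.
\end{prop}

\begin{proof}
We divide the proof into four steps.

\setcounter{step}{0}
\begin{step}[Construction of $P$]
By Lemma~\ref{lem-simpson}, the multiplication maps $\Sym^k\cE_1\to\cE_k$ are morphisms of flat bundles. Let $P\subset\PP(\cE_1)$ be the subspace defined by their kernels. At $x_0$, these maps are $\Sym^kH^0(F,A)\to H^0(F,kA)$, whose kernels form the homogeneous ideal of $F$. Thus the monodromy of $\cE_1$ preserves $F$, and $P=(\tX\times F)/\Gamma$. This is a compact normal variety of dimension $n+d$.

The map $(x,x')\mapsto(x,j(x'))$ is an injective immersion of $P_0:=U\times_YU$ into $U\times_Y\PP(V)=\PP(\cE_1)|_U$. It factors through $P$, because by flatness the kernels above are, over $U$, the pullbacks of the relations among sections of $V$. Again by flatness, $P_0$ has pure dimension $n+d$. As $P$ is reduced and locally irreducible, $P_0\to P$ is an open embedding. It extends meromorphically to the closure of $P_0$ in the compact space $M\times_YM$. Hence $P\setminus P_0$ is closed and constructible, that is, analytic.

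Suppose that $P\setminus P_0$ contains a prime divisor. If this divisor dominates $X$, it meets $P_{x_0}=F$ in codimension at most one. This is impossible, since $F\cap U$ is big in $F$. Otherwise, it is the full preimage of a divisor of $X$, so it contains $P_x$ for some $x\in U$. This is also impossible, since $(x,x)\in P_0$. Hence $P_0$ is big in $P$.
\end{step}

\begin{step}[A symmetric K\"ahler class]
Cover $X$ by finitely many flat charts of $\cE_1$ whose transition matrices are block triangular with unitary diagonal blocks. By rescaling the blocks of the frames, we can make these matrices as close to unitary ones as we wish. Patching the standard metrics of the charts by a fixed partition of unity, we obtain a smooth metric $h$ on $\cE_1$ that is arbitrarily $C^2$-close to the standard one in every chart. For such an $h$, the form
\[
\kappa:=p^*\omega+c_1(\OO_P(1),h)
\]
is locally a small perturbation of the sum of $\omega$ and a Fubini--Study form. So it is a K\"ahler form on $P$.

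On $P_0$, we have $\OO_P(1)=\pr_2^*L$. By Lemma~\ref{lem-L}(1), there is a smooth function $w$ on $P_0$ such that
\[
\kappa=\pr_1^*\omega+\pr_2^*\omega-\theta+dd^cw,
\]
where $\theta$ is pulled back from $Y$. Let $\iota$ be the exchange of the factors of $P_0$, which is a bimeromorphic involution of $P$. The sum of the first three terms is $\iota$-invariant. Therefore $u:=w\circ\iota-w$ satisfies
\begin{equation}\label{eq-sym}
\iota^*\kappa=\kappa+dd^cu\qquad\text{and}\qquad u\circ\iota=-u\qquad\text{on }P_0.
\end{equation}
\end{step}

\begin{step}[The involution is holomorphic]
By the first identity in \eqref{eq-sym}, the function $u$ is $\kappa$-psh on a big open subset of $P$, so it is bounded above. By the second, it is bounded below.

Let $a,b\colon\widehat P\to P$ be the two projections from a resolution of the graph of $\iota$. On a dense Zariski-open set, we have $dd^c(u\circ a)=b^*\kappa-a^*\kappa$. Bounded pluriharmonic functions extend across analytic subsets. Thus $u\circ a$ extends to a smooth function on $\widehat P$ satisfying the same equation.

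Let $C$ be an irreducible component of a fiber of $a$. On $C$ we have $dd^c(u\circ a)=b^*\kappa\geq0$, so $u\circ a$ is constant there by the maximum principle. Hence $b^*\kappa|_C=0$, and $b(C)$ is a point. The fibers of $a$ are connected and $P$ is normal, so $b$ factors through $a$. This means that $\iota$ is holomorphic, and we put $e:=p\circ\iota$.
\end{step}

\begin{step}[The diagonal]
The restriction of $e$ to $P_{x_0}=F$ is the inclusion $F\subset X$. The restriction of the class $e^*\{\omega\}$ to the slice $\{x\}\times F$ does not depend on $x\in\tX$, so it always equals $\{\omega|_F\}$. Hence $e$ contracts no curve in a fiber of $p$. As these fibers are projective, $(p,e)\colon P\to X\times X$ is finite.

The closure of the diagonal of $P_0$ is an irreducible component of the preimage of the diagonal of $X\times X$. It is finite and bimeromorphic over the normal variety $X$, so it is the image of a holomorphic section $\delta$.\qedhere
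\end{step}
\end{proof}

\subsection{Splitting of the universal cover}

The section $\delta$ lifts to a map $x\mapsto(x,s(x))$, where $s\colon\tX\to F$ is holomorphic and $\Gamma$-equivariant. Fix $z_0\in F$, and let $S:=s^{-1}(z_0)$ with its reduced structure.

\begin{prop}\label{prop-split}
There is an isomorphism $\tX\cong S\times F$ with second component $s$, under which $\Gamma$ acts diagonally. The action on $S$ is free and properly discontinuous. The resulting map
\[
f\colon X=(S\times F)/\Gamma\longrightarrow Y':=S/\Gamma
\]
is a locally constant fibration whose general fibers are those of $\psi$.
\end{prop}

\begin{proof}
Since $\tX\times F$ is simply connected and $e\circ\delta=\mathrm{id}_X$, the map $e$ has a unique lift $\te\colon\tX\times F\to\tX$ such that
\begin{equation}\label{eq-unit}
\te(x,s(x))=x.
\end{equation}
By the uniqueness of lifts, $\te(\gamma x,\gamma z)=\gamma\,\te(x,z)$ for $\gamma\in\Gamma$. We claim that
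\begin{equation}\label{eq-law}
s(\te(x,z))=z\qquad\text{and}\qquad\te(\te(x,z),z')=\te(x,z').
\end{equation}

Let $y\in Y^\circ\cap Y_V$, and let $\tX_y\cong X_y$ be a connected component of the preimage of the simply connected variety $X_y$. On it, $\cE_1$ is trivialized by the flat structure. On the big open subset lying over $U$, it is also identified with $V_y\otimes\OO$. The two trivializations differ by a matrix of holomorphic functions, which is constant because $X_y$ is compact and normal.

Let $x,x'\in\tX_y$ lie over points $\bar x,\bar x'\in U$. The points $(\bar x,\bar x')$ and $(\bar x',\bar x')=\delta(\bar x')$ of $P_0$ have the same coordinate $j(\bar x')\in\PP(V_y)$. Hence they have the same flat coordinate, namely $s(x')$. Thus $\te(x,s(x'))$ lies over $\bar x'$. By continuity, connectedness, and \eqref{eq-unit}, we obtain
\[
\te(x,s(x'))=x'\qquad\text{for all }x,x'\in\tX_y.
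\]
In particular, $s$ is injective on $\tX_y$, so $s(\tX_y)=F$ for dimension reasons. Writing $z=s(x')$ and $z'=s(x'')$ with $x',x''\in\tX_y$, we get \eqref{eq-law} for $x\in\tX_y$. Such points $x$ are dense in $\tX$, and the claim follows.

By \eqref{eq-unit} and \eqref{eq-law}, the holomorphic maps
\[
\tX\to S\times F,\quad x\mapsto(\te(x,z_0),s(x)),\qquad\text{and}\qquad\te\colon S\times F\to\tX
\]
are inverse to each other. They identify each $\tX_y$ with a slice $\{t\}\times F$. In these coordinates, $\gamma\in\Gamma$ acts by
\[
(t,z)\longmapsto\bigl(\te(\gamma t,z_0),\gamma z\bigr),
\]
so the action is diagonal. The space $S$ is normal, connected, and simply connected, because $\tX$ is.

Since $F$ is compact, $\Gamma$ acts properly discontinuously on $S$. The stabilizer of a point of $S$ is a finite group acting freely on the projective variety $F$. Its order divides $\chi(\OO_F)=1$, so it is trivial. Thus $S$ is the universal cover of $Y'$, and $f$ is locally constant.
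\end{proof}

\subsection{The boundary and the base}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We use the fibration $f\colon X\to Y'$ of Proposition~\ref{prop-split}. Its fiber $F$ is rationally connected, which gives (2).

\setcounter{step}{0}
\begin{step}[The boundary]
Let $\Delta_i$ be a prime component of $\Delta$, with strict transform $D$. Choose $k$ so large that $k(L-E')-D$ is $\phi$-generated and $\Sym^k\cE_1\to\cE_k$ is surjective at $x_0$. This flat morphism is then surjective everywhere. Let $\cJ\subset\Sym^k\cE_1$ be the preimage of $\cE_k^D$. By Theorem~\ref{thm-direct}(3) and Lemma~\ref{lem-simpson}, it is a flat subbundle. Hence its zero set in $P$ is $(\tX\times Z_i)/\Gamma$ for a $\Gamma$-invariant algebraic subset $Z_i\subset F$.

Over $U$, evaluation along $\delta$ is the natural map $\Sym^k\cE_1\to\cE_k\to\OO_U(kL)$. It sends $\cJ$ onto $\OO_U(kL-D)$. So the preimage of $\Delta_i$ in $\tX$ agrees over $U$ with $s^{-1}(Z_i)=S\times Z_i$. Since $U$ is big, this preimage equals $S\times\Delta_{i,F}$, where $\Delta_{i,F}$ is the divisorial part of $Z_i$. Summing over $i$ with the coefficients of $\Delta$, we obtain a $\Gamma$-invariant $\RR$-divisor $\Delta_F$ such that
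\[
(X,\Delta)\cong\bigl(S\times(F,\Delta_F)\bigr)/\Gamma.
\]
This proves (1).
\end{step}

\begin{step}[The base]
A normal space that is the image of a K\"ahler space under a proper open surjection is K\"ahler \cite{Var89}. Hence $Y'$ is a compact K\"ahler variety. It has rational singularities by the K\"unneth formula, since $X$ has rational singularities and is locally a product of $Y'$ and $F$.

The varieties $Y$ and $Y'$ are bimeromorphic. Theorem~\ref{thm-direct}(1) holds for every diagram as in Setting~\ref{setting}, so we may now choose one in which $\tau\colon Y\to Y'$ is a morphism. Let $T\in c_1(K_Y)$ be the current that it provides. The restriction of $f$ to $X\setminus\pi(E)\subset X_{\reg}$ is a submersion onto a big open subset of $Y'$. Since $\phi^*T$ vanishes outside $E$, the current $T$ vanishes over a big open subset of $Y'$. By the support theorem, $T=[N]$ for an effective $\tau$-exceptional $\RR$-divisor $N$.

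The effective $\tau$-exceptional $\RR$-divisors in the class $c_1(K_Y)$ form a rational polyhedron, so we may assume that $N$ is a $\QQ$-divisor. By Theorem~\ref{thm-descent}, the $\QQ$-line bundle $K_Y-N$ is the pullback of a $\QQ$-line bundle on $Y'$ with trivial Bott--Chern class. This bundle agrees with $K_{Y'}$ on a big open set. Hence $K_{Y'}$ is $\QQ$-Cartier, and
\[
K_{Y'}\equiv0,\qquad K_Y=\tau^*K_{Y'}+N,\qquad N\geq0.
\]
Thus $Y'$ has canonical singularities, which proves (3).\qedhere
\end{step}
\end{proof}

\begin{thebibliography}{GKKP11}

\bibitem[Bea83]{Bea83} A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983).

\bibitem[BGL22]{BGL22} B.~Bakker, H.~Guenancia, C.~Lehn, \emph{Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties}, Invent. Math. \textbf{228} (2022).

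\bibitem[BP08]{BP08} B.~Berndtsson, M.~P\u{a}un, \emph{Bergman kernels and the pseudoeffectivity of relative canonical bundles}, Duke Math. J. \textbf{145} (2008).

\bibitem[Cam92]{Cam92} F.~Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{25} (1992).

\bibitem[Cao19]{Cao19} J.~Cao, \emph{Albanese maps of projective manifolds with nef anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019).

\bibitem[CCM21]{CCM21} F.~Campana, J.~Cao, S.~Matsumura, \emph{Projective klt pairs with nef anti-canonical divisor}, Algebr. Geom. \textbf{8} (2021).

\bibitem[CDM26]{CDM26} J.~Cao, Y.~Deng, S.~Matsumura, \emph{A flatness criterion for pseudo-effective sheaves on compact K\"ahler spaces}, arXiv:2609.05154.

\bibitem[CH19]{CH19} J.~Cao, A.~H\"oring, \emph{A decomposition theorem for projective manifolds with nef anticanonical bundle}, J. Algebraic Geom. \textbf{28} (2019).

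\bibitem[CH20]{CH20} J.~Cao, A.~H\"oring, \emph{Rational curves on compact K\"ahler manifolds}, J. Differential Geom. \textbf{114} (2020).

\bibitem[ClH24]{ClH24} B.~Claudon, A.~H\"oring, \emph{Projectivity criteria for K\"ahler morphisms}, arXiv:2404.13927.

\bibitem[CP17]{CP17} J.~Cao, M.~P\u{a}un, \emph{Kodaira dimension of algebraic fiber spaces over abelian varieties}, Invent. Math. \textbf{207} (2017).

\bibitem[Den21]{Den21} Y.~Deng, \emph{A note on the Simpson correspondence for semistable Higgs bundles}, Pure Appl. Math. Q. \textbf{17} (2021).

\bibitem[DHY]{DHY} O.~Das, C.~Hacon, J.~I.~Y\'a\~nez, \emph{MMP for generalized pairs on K\"ahler 3-folds}, arXiv:2305.00524.

\bibitem[DPS94]{DPS94} J.-P.~Demailly, T.~Peternell, M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994).

\bibitem[FO25]{FO25} X.~Fu, W.~Ou, \emph{Orbifold Bogomolov--Gieseker inequalities on compact K\"ahler varieties}, arXiv:2511.03530.

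\bibitem[Fuj81]{Fuj81} A.~Fujiki, \emph{A theorem on bimeromorphic maps of K\"ahler manifolds and its applications}, Publ. Res. Inst. Math. Sci. \textbf{17} (1981).

\bibitem[Fuj22]{Fuj22} O.~Fujino, \emph{Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.

\bibitem[Fuj26]{Fuj26} O.~Fujino, \emph{Rational chain connectedness in the complex analytic setting}, arXiv:2602.19415.

\bibitem[GHS03]{GHS03} T.~Graber, J.~Harris, J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[GK20]{GK20} P.~Graf, T.~Kirschner, \emph{Finite quotients of three-dimensional complex tori}, Ann. Inst. Fourier \textbf{70} (2020).

\bibitem[GKKP11]{GKKP11} D.~Greb, S.~Kebekus, S.~Kov\'acs, T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114} (2011).

\bibitem[GKP16]{GKP16} D.~Greb, S.~Kebekus, T.~Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. \textbf{165} (2016).

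\bibitem[GR56]{GR56} H.~Grauert, R.~Remmert, \emph{Plurisubharmonische Funktionen in komplexen R\"aumen}, Math. Z. \textbf{65} (1956).

\bibitem[Hir75]{Hir75} H.~Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. \textbf{97} (1975).

\bibitem[HM07]{HM07} C.~Hacon, J.~McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007).

\bibitem[HP16]{HP16} A.~H\"oring, T.~Peternell, \emph{Minimal models for K\"ahler threefolds}, Invent. Math. \textbf{203} (2016).

\bibitem[HPS18]{HPS18} C.~Hacon, M.~Popa, C.~Schnell, \emph{Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u{a}un}, Contemp. Math. \textbf{712} (2018).

\bibitem[KM92]{KM92} J.~Koll\'ar, S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992).

\bibitem[KM98]{KM98} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

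\bibitem[MM64]{MM64} T.~Matsusaka, D.~Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. \textbf{86} (1964).

\bibitem[MW]{MW} S.~Matsumura, J.~Wang, \emph{Structure theorem for projective klt pairs with nef anti-canonical divisor}, arXiv:2105.14308.

\bibitem[MWWZ]{MWWZ} S.~Matsumura, J.~Wang, X.~Wu, Q.~Zhang, \emph{Beauville--Bogomolov--Yau decomposition for K\"ahler generalized pairs}, arXiv preprint, first version June 2025.

\bibitem[Ou25]{Ou25} W.~Ou, \emph{A characterization of uniruled compact K\"ahler manifolds}, arXiv:2501.18088.

\bibitem[PT18]{PT18} M.~P\u{a}un, S.~Takayama, \emph{Positivity of twisted relative pluricanonical bundles and their direct images}, J. Algebraic Geom. \textbf{27} (2018).

\bibitem[Rau15]{Rau15} H.~Raufi, \emph{Singular hermitian metrics on holomorphic vector bundles}, Ark. Mat. \textbf{53} (2015).

\bibitem[Sim92]{Sim92} C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992).

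\bibitem[Var89]{Var89} J.~Varouchas, \emph{K\"ahler spaces and proper open morphisms}, Math. Ann. \textbf{283} (1989).

\bibitem[Vie83]{Vie83} E.~Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. \textbf{1} (1983).

\bibitem[Wan21]{Wan21} J.~Wang, \emph{On the Iitaka conjecture $C_{n,m}$ for K\"ahler fibre spaces}, Ann. Fac. Sci. Toulouse Math. \textbf{30} (2021); numbering as in arXiv:1907.06705.

\bibitem[Wan22]{Wan22} J.~Wang, \emph{Structure of projective varieties with nef anticanonical divisors: the case of log terminal singularities}, Math. Ann. \textbf{384} (2022).

\end{thebibliography}

\end{document}
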